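\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CNS}{\textsc{Connected Nash Stability}}
\newcommand{\Meet}{\mathrm{Meet}}
\newcommand{\Apart}{\mathrm{Apart}}
\newcommand{\Join}{\mathrm{Join}}
\newcommand{\Avoid}{\mathrm{Avoid}}

\title{Stability in Hedonic Games: Optimal Exponents without the ETH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time needed to decide whether an additively separable hedonic
game has a stable partition. None of our lower bounds assumes the Exponential
Time Hypothesis (ETH), whose refutation has recently been announced.

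We first determine the complexity of Connected Nash Stability as a joint
function of the treewidth $t$, the maximum degree $\Delta$ and the maximum
weight $W$. Unless $\mathrm{FPT}=\mathrm{W}[1]$, the optimal parameter
dependence is $2^{\Theta(\kappa)}$, where
$\kappa=t\cdot\min\{\Delta\log t,\ \mu\log(2MW/\mu)\}$, $\mu=\min\{t,\Delta\}$
and $M=\max\{t,\Delta\}$. This answers a question of Hanaka and Lampis: for
unrestricted weights the dependence is $t^{\Theta(t\Delta)}$, and not
$(t\Delta)^{\Theta(t\Delta)}$. For weights $\pm1$ we show that their
$n^{O(t^2)}$ algorithm is optimal under the pathwidth analogue of the ETH. The
previous lower bound on its exponent was $\Omega(t/\log t)$.

We then ask whether stability, like social welfare, can be handled in time
$2^{O(n)}$ for $n$ agents. We prove that core stability needs time
$n^{\Omega(n)}$, even for symmetric games, unless Subset Sum has
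subexponential algorithms. Trying all partitions is therefore optimal up to a
constant factor in the exponent. We also prove that Nash stability with weights
in $\{-1,0,1\}$, individual stability, and envy-free allocation of indivisible
goods have no single-exponential algorithms, unless 3-SAT with $N$ clauses can
be solved in time $2^{O(N/\log N)}$.
\end{abstract}

\section{Introduction}

Hedonic games describe how self-interested agents split into groups when each
of them cares only about the membership of her own group
\cite{AzizS16,BogomolnaiaJ02}. The best understood succinct class is that of
\emph{additively separable hedonic games} (ASHGs). Here every agent assigns a
number to every other agent, and values a coalition by adding up the numbers of
its members. The non-zero numbers form a weighted digraph.

The basic algorithmic task is to decide whether a game has a stable partition,
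and there are three classical meanings of ``stable''. A partition is \emph{Nash
stable} if no agent wants to change coalition. It is \emph{individually stable}
if no agent wants to move to a coalition that would accept her. It is \emph{core
stable} if no set of agents would all gain by leaving together. All three
existence problems are NP-hard \cite{SungD10}, so the question is how large the
exponential part of the running time has to be.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Algorithm & Lower bound & Assumption\\
\hline
Connected Nash & $2^{O(\kappa)}$ (Thm.~\ref{thm:alg}) &
No $2^{o(\kappa)}$ (Cor.~\ref{cor:fpt}) & $\mathrm{FPT}\neq\mathrm{W}[1]$\\
Connected Nash, weights $\pm1$ & $n^{O(t^2)}$ \cite{HanakaL22} &
No $n^{o(t^2)}$ (Cor.~\ref{cor:xp}) & pw-ETH\\
\hline
Core, symmetric weights & $n^{O(n)}$ & No $n^{o(n)}$ (Thm.~\ref{thm:core}) &
Subset Sum\\
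Nash, individual & $n^{O(n)}$ & No $2^{O(n)}$ (Thm.~\ref{thm:nash}) & $(*)$\\
Envy-free allocation, $m$ goods & $m^{O(m)}$ & No $2^{O(m)}$
(Thm.~\ref{thm:ef}) & $(*)$\\
\hline
\end{tabular}
\caption{Our results, with polynomial factors omitted. The function $\kappa$ is
defined in \eqref{eq:kappa}. The last three algorithms are exhaustive search.
Assumption $(*)$ is that 3-SAT with $N$ clauses has no $2^{O(N/\log N)}$
algorithm.}
\label{tab:summary}
\end{table}

Hanaka and Lampis \cite{HanakaL22} took up this question for Nash stability on
graphs of treewidth $t$ and maximum degree $\Delta$. They gave an algorithm with
parameter dependence $(t\Delta)^{O(t\Delta)}$ and showed that it is optimal
under the ETH. For \CNS, where every coalition must induce a connected subgraph,
they gave an $(nW)^{O(t^2)}$ algorithm for $n$ agents and maximum weight $W$,
and ruled out time $n^{o(t/\log t)}$. They asked whether the connected problem
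also has complexity $(t\Delta)^{\Theta(t\Delta)}$, and what the fine-grained
complexity of other stability notions is.

The ground under these questions has since shifted. A recent preprint
\cite{Ring26} announces a refutation of the counting version of the ETH, which
would refute the ETH as well. We do not use that result, but it makes the ETH
unsuitable as an assumption. We therefore state our hardness results as
unconditional reductions, and draw conclusions only from assumptions that are
not known to fail with the ETH.

\paragraph*{Summary of Results}
The paper has two parts (see Table~\ref{tab:summary}). The first determines the
complexity of \CNS{} in terms of $t$, $\Delta$ and $W$ together. For $t\ge2$ let
\begin{equation}\label{eq:kappa}
\kappa(t,\Delta,W)=t\cdot\min\Bigl\{\Delta\log t,\ \mu\log\frac{2MW}{\mu}\Bigr\},
\qquad \mu=\min\{t,\Delta\},\quad M=\max\{t,\Delta\}.
\end{equation}
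We show that the dynamic program of \cite{HanakaL22} can be run with parameter
dependence $2^{O(\kappa)}$ (Theorem~\ref{thm:alg}). Our main contribution in
this part is a single reduction that matches this bound for all $W$ and all
$t,\Delta$ above an absolute constant (Theorem~\ref{thm:red}). It turns a
formula of pathwidth $\Omega(\kappa)$ into a game with the prescribed width,
degree and weights.

It follows that $2^{o(\kappa)}$ is impossible unless
$\mathrm{FPT}=\mathrm{W}[1]$ (Corollary~\ref{cor:fpt}). For unrestricted weights
the optimal dependence is thus $t^{\Theta(t\Delta)}$. This answers the first
question of \cite{HanakaL22} in the negative, since $t^{O(t\Delta)}$ is
$(t\Delta)^{o(t\Delta)}$ when $\log t=o(\log\Delta)$. For weights $\pm1$ the
optimal dependence is $t^{\Theta(t)}$ when $\Delta$ is a large constant, and
$2^{\Theta(t^2)}$ when $\Delta=t$. Without a degree bound the complexity is
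$n^{\Theta(t^2)}$, assuming the pathwidth analogue of the ETH
(Corollary~\ref{cor:xp}). We also show that this last assumption is necessary
for $\kappa$ to be the optimal exponent on path decompositions
(Proposition~\ref{prop:converse}).

The second part concerns the most basic parameter, the number $n$ of agents.
There are $n^{\Theta(n)}$ partitions, but one of maximum social welfare can be
found in time about $3^n$ by dynamic programming over subsets \cite{Yeh86}. In a
symmetric game such a partition is Nash stable \cite{BogomolnaiaJ02}. Moreover,
approximately stable partitions can be searched for in time $2^{O(n)}$ in any
game (Proposition~\ref{prop:approx}). One might therefore expect a
single-exponential algorithm for exact stability.

Our main result in this part shows that, for the core, nothing essentially
better than exhaustive search should be expected. We compress \textsc{Subset Sum}
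with $N$ numbers into symmetric games with only $O(N/\log N)$ agents
(Theorem~\ref{thm:core}). Deciding whether the core is non-empty thus takes time
$n^{\Theta(n)}$, unless \textsc{Subset Sum} has subexponential algorithms. For
Nash and individual stability we obtain the same compression starting from
3-SAT, using only constant weights (Theorem~\ref{thm:nash}). The method also
applies to a central problem of fair division, the existence of an envy-free
allocation under additive valuations (Theorem~\ref{thm:ef}). For these last
three problems we rule out single-exponential time under assumption $(*)$, but we
do not determine the optimal running time.

\paragraph*{Related work}
Peters \cite{Peters16} began the study of hedonic games of bounded treewidth and
degree. Core stability is $\Sigma_2^p$-complete \cite{Woeginger13,Peters17}, and
Hanaka, K\"ohler and Lampis \cite{HanakaKL24} studied its dependence on
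treewidth. Bodlaender, Hanaka and Otachi \cite{BodlaenderHO26} recently proved
that \CNS{} with unary weights is XNLP-complete for pathwidth and XALP-complete
for treewidth. This identifies the complexity class but not the exponent.
Reductions from formulas of small pathwidth are the basis of the framework of
Lampis \cite{Lampis25}, which Lampis and Lu \cite{LampisL26} applied to graphical
games. Molter \cite{Molter26} derives a number of ETH-style bounds from
$\mathrm{FPT}\ne\mathrm{W}[1]$.

We know of no earlier super-exponential lower bound for stability in ASHGs in
terms of the number of agents, or for envy-freeness in terms of the number of
goods. The latter parameter is studied in \cite{BliemBN16}. The model for such
bounds is the work of Cygan et al.\ \cite{CyganFGKMPS17} on subgraph isomorphism,
from which we take the ideas of packing variables into groups and of guessing
multiplicities. We also use detecting matrices \cite{Lindstrom65}, which were
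brought into lower-bound proofs by Bonamy et al.\ \cite{BonamyKPSW19}; see also
\cite{KnopPW20}. Enforcing a condition by attaching a small game with no stable
partition is a standard device \cite{AzizBS13,PetersE15}.

\section{Preliminaries}

Logarithms are in base 2. We refer to \cite{CyganFKLMPPS15} for parameterized
complexity and for nice tree and path decompositions.

An ASHG $G$ is a digraph on $n$ agents with integer arc weights $w(u,v)$, where
missing arcs have weight $0$. It is \emph{symmetric} if $w(u,v)=w(v,u)$ for all
$u,v$. Degrees, connectivity and width refer to the underlying undirected graph.
We write $W$ for the largest absolute weight and $|G|$ for the encoding length.
We sometimes use rational weights, which can be made integral by scaling.

The \emph{value} of a set $S$ for an agent $v$ is
$w(v,S)=\sum_{u\in S\setminus\{v\}}w(v,u)$. Her \emph{utility} in a partition is
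the value of her own class, or \emph{coalition}. A partition is
\begin{itemize}
\item \emph{Nash stable} if no agent can increase her utility by moving to
another coalition or to a new, empty one;
\item \emph{individually stable} if no agent $v$ can do so by moving to a
(possibly empty) coalition all of whose members $u$ have $w(u,v)\ge0$;
\item \emph{core stable} if there is no \emph{blocking} set, that is, no
non-empty set whose value for each of its members exceeds her utility.
\end{itemize}
In all three cases every utility is non-negative. \CNS{} asks for a Nash stable
partition whose coalitions are connected.

We use the following assumptions, besides $\mathrm{FPT}\ne\mathrm{W}[1]$ and
$(*)$. The \emph{Subset Sum hypothesis} says that, for some $\delta>0$,
\textsc{Subset Sum} with $N$ numbers of $N$ bits cannot be solved in time
$O(2^{\delta N})$. The \emph{pw-ETH} is the ETH-type weakening of the hypothesis
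of \cite{Lampis25}. It says that, for some $\delta>0$, no algorithm decides a
3-CNF formula $\phi$ in time $2^{\delta p}|\phi|^{O(1)}$, given a path
decomposition of width $p$ of its primal graph.

The Subset Sum hypothesis implies the pw-ETH, because a formula that maintains a
running sum has pathwidth $O(N)$. Also, $r$-\textsc{Clique} on $h$ vertices
reduces in polynomial time to 3-SAT with $p=O(r\log h)$. To see this, write the
$r$ vertices in binary and keep these bits in every bag. Then exclude each
illegal pair by a clause, and split each long clause into a chain of 3-clauses.

\section{Parameterization by Treewidth, Degree and Weight}\label{sec:tw}

In Section~\ref{sec:alg} we show that a vertex of a bag has to remember only
$O(\kappa/t)$ bits. In Section~\ref{sec:lower} we show that one agent can also
transmit $\Omega(\kappa/t)$ bits across a separator, which gives the matching
lower bound.

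\subsection{The Algorithm}\label{sec:alg}

The dynamic program below is that of \cite{HanakaL22}. Only the count of its
states is new.

\begin{theorem}\label{thm:alg}
Given an ASHG $G$ with maximum degree $\Delta$ and maximum absolute weight $W$,
together with a tree decomposition of width $t\ge2$, \CNS{} can be decided in
time $2^{O(\kappa(t,\Delta,W))}|G|^{O(1)}$.
\end{theorem}

\begin{proof}
Take a nice decomposition with empty root and leaves. Consider a node with bag
$X$, and let $F$ be the set of vertices forgotten below it. All neighbors of $F$
lie in $X\cup F$. A \emph{partial solution} is a partition of $X\cup F$ in which
no agent of $F$ wants to move, and in which every class is of one of two kinds.
A \emph{closed} class is connected and contained in $F$. An \emph{open} class
meets $X$ in each of its connected components. At the root, the partial solutions
are exactly the connected Nash stable partitions.

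The \emph{signature} of a partial solution records the partition of $X$ into
classes, its refinement into components, and a \emph{profile} for each $x\in X$.
The profile lists $w(x,C\cap F)$ for every open class $C$. Its last entry is the
maximum of $0$ and the values $w(x,C)$ over closed classes $C$. We store the
signatures of all partial solutions.

An introduced vertex has no neighbors in $F$, so its profile is zero. We try each
open class and a new class for it, and update the components. When $x$ is
forgotten, its profile and the arcs inside $X$ determine whether it wants to
move. We require that it does not. We also require that either its component
contains another vertex of $X$, or $x$ is the only vertex of $X$ in its class. In
the second case the class becomes closed. The other profiles are then updated
using their arcs to $x$. At a join node we combine signatures with the same
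partition into classes. We merge the components, add the entries of open classes,
and take the maximum of the last entries. This is correct because there are no
arcs between the two sets of forgotten vertices. The running time is polynomial
in $|G|$ and in the number of stored signatures.

There are $t^{O(t)}$ choices for the two partitions of $X$. Having fixed them, we
bound the number of profiles of a vertex $x$ in two ways. First, label each
neighbor of $x$ in $F$ by its open class, by ``in a best closed class'', or by
``other''. The labels determine the profile, so there are at most $(t+3)^\Delta$
profiles. Second, the at most $t+2$ entries of a profile are sums over disjoint
sets of neighbors. Hence at most $\nu=\min\{t+2,\Delta\}$ of them are non-zero,
and their absolute values add up to at most $\Delta W$. Since
$\mu\le\nu\le2\mu$ and $t\Delta=\mu M$, the number of profiles is at most
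\[
\binom{t+2}{\nu}\,2^{\nu}\binom{\Delta W+\nu}{\nu}
\le\Bigl(\frac{8e^2\,t\Delta W}{\mu^2}\Bigr)^{\nu}
\le\Bigl(\frac{8e^2MW}{\mu}\Bigr)^{2\mu}.
\]
So there are $2^{O(\kappa/t)}$ profiles per vertex. Finally,
$(2M/\mu)^\mu\ge2M$ gives $\kappa\ge t\log t$, which absorbs the choice of the
two partitions.
\end{proof}

\subsection{Tight Lower Bounds}\label{sec:lower}

As in \cite{HanakaL22}, our construction is a sequence of columns. Consecutive
columns are compared by agents who must value all coalitions at zero. Such an
agent sees only the total weight that her neighbors contribute to each coalition.
We need to store as many bits as possible in these totals, in a way that can be
computed by gadgets of small width.

\begin{definition}
A \emph{$(K,D,W)$-code} on $B$ bits consists of a partition of the bits into
\emph{chunks} of size at most $K$, and of at most $D$ \emph{pieces}. Each piece
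has an integer \emph{mass} in $[1,W]$ and a decision tree with between $2$ and
$K$ leaves. The tree queries bits of a single chunk and outputs a \emph{color} in
$\{1,\dots,K\}$. The \emph{load} of a color is the total mass of the pieces that
receive it. We require that the $K$ loads determine the $B$ bits.
\end{definition}

\begin{lemma}\label{lem:code}
For all $K,D\ge4$ and $W\ge1$, a $(K,D,W)$-code on
$B=\Omega(\kappa(K,D,W)/K)$ bits can be built in time polynomial in $K$, $D$ and
$\log W$.
\end{lemma}

\begin{proof}
In this proof let $\mu=\min\{K,D\}$, $M=\max\{K,D\}$ and $k=\lfloor\mu/2\rfloor$.
We have $D\log K\le D\log\mu+\mu\log(2M/\mu)$, and therefore
\[
\kappa(K,D,W)/K\ \le\ \mu\log(2M/\mu)+\min\{D\log\mu,\ \mu\log W\}.
\]
One of the first two codes below matches the first summand up to a constant
factor, and the third matches the second summand. We use the best of the three.

\emph{Many colors.} Let $s=\lfloor\log(K/k)\rfloor\ge1$. Take $k$ pieces of mass
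$1$. Each has its own chunk of $s$ bits, which selects one of $2^s$ colors
reserved for that piece. This stores $ks=\Omega(\mu\log(2K/\mu))$ bits.

\emph{Many pieces.} Let $s=\lfloor\log(D/k)\rfloor\ge1$. Take $k$ disjoint pairs
of colors, and give each pair $s$ one-bit chunks. For $0\le\ell<s$, bit $\ell$
sends $2^\ell$ pieces of mass $1$ to the first color of the pair if it is $1$,
and to the second otherwise. The load of the first color spells out the $s$ bits.
This uses fewer than $D$ pieces and stores $ks=\Omega(\mu\log(2D/\mu))$ bits.

\emph{Large masses.} We may assume $W\ge2$. Let $q\ge2$ be the largest power of
two not exceeding $\min\{\sqrt\mu,W\}$. Consider the butterfly network on the
positions $\{0,1\}^{\log q}$, with one token in each position. In round $r$, for
each of the $q/2$ pairs of positions differing only in coordinate $r$, one bit
decides whether their tokens are swapped. Each coordinate can change in only one
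round, so the start and the end of a token determine its route. Hence the final
permutation determines all $\frac q2\log q\le K$ bits. The final position of any
one token is computed by a decision tree with $q$ leaves.

Let $s=\lfloor\min\{D/\mu,\log_qW\}\rfloor\ge1$, and take $\lfloor\mu/q\rfloor$
disjoint sets of $q$ colors. For each set and each level $0\le\ell<s$, use one
chunk to control a butterfly whose final positions are the colors of the set.
Number its tokens $0,\dots,q-1$, and make each token $j\ge1$ a piece of mass
$jq^\ell<W$. There are at most $\mu s\le D$ pieces. The base-$q$ digits of the
load of a color tell us which token reached it at each level, so the loads
determine the bits. The number of bits is
$\Omega(\mu s\log q)=\Omega(\min\{D\log q,\mu\log W\})$. Since
$\log q=\Theta(\log\min\{\mu,W\})$ and $D\ge\mu$, this is
$\Omega(\min\{D\log\mu,\mu\log W\})$.
\end{proof}

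\begin{theorem}\label{thm:red}
There is a constant $C$ with the following property. Suppose we are given a 3-CNF
formula $\phi$ with a path decomposition of width $p\ge1$, and integers
$t,\Delta\ge C$ and $W\ge1$ with $\kappa(t,\Delta,W)\ge Cp$. In time polynomial
in $|\phi|$, $t$, $\Delta$ and $\log W$ we can build an ASHG $G$ and a path
decomposition of $G$ such that:
\begin{enumerate}
\item the width is at most $t$, the maximum degree is at most $\Delta$, and all
arc weights are non-zero and at most $W$ in absolute value;
\item if $\phi$ is satisfiable, then $G$ has a connected Nash stable partition;
\item if $G$ has any Nash stable partition, then $\phi$ is satisfiable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K=\lfloor t/C_0\rfloor$ and $D=\lfloor(\Delta-1)/2\rfloor$, where the
constant $C_0$ will come from the bound on the width. Take the $(K,D,W)$-code of
Lemma~\ref{lem:code}. Changing $t$ and $\Delta$ by constant factors changes
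$\kappa$ by a constant factor, so $KB\ge p+1$ if $C$ is large enough.

Assign the variables of $\phi$ to $KB$ \emph{registers} so that variables sharing
a bag use different registers. Scanning a nice path decomposition yields a
nondeterministic program with $m=|\phi|^{O(1)}$ steps. The registers start with
arbitrary bits. Each step either overwrites one register with an arbitrary bit,
or checks a clause on at most three registers. The formula is satisfiable if and
only if some run passes all checks. We divide the registers into $K$
\emph{blocks} of size $B$, and identify each block with the bits of the code.

We use three small gadgets. The last one comes from \cite{HanakaL22}.
\begin{itemize}
\item An agent \emph{follows} a set $Z$ of one or two agents if her outgoing arcs
are arcs of weight $1$ to the members of $Z$. She is stable exactly when she is
with a member of $Z$.
\item $\Meet(Z)$ has new agents $f,g,g'$. Agent $f$ has weight $1$ to each member
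of $Z\cup\{g,g'\}$, agent $g$ has weight $-1$ to $f$, and $g'$ follows $\{g\}$.
In a stable partition $g'$ is with $g$ and $f$ is not. So $f$ needs utility $2$,
and two members of $Z$ share a coalition. Conversely, if two do, we stabilize the
gadget by making $\{g,g'\}$ a coalition and adding $f$ to a coalition with the
most members of $Z$.
\item $\Apart(x,y)$ has new agents $f,g$, with $w(f,x)=w(f,g)=1$ and
$w(f,y)=w(g,f)=-1$. In a stable partition $f$ is not with $g$. If $x$ and $y$
were together, $f$ would have utility $0$ and would want to join $g$. Conversely,
if they are apart, we put $f$ with $x$ and leave $g$ alone.
\end{itemize}
No agent outside a $\Meet$ or $\Apart$ gadget has an arc to its new agents. The
game consists of the following parts.
\begin{enumerate}
\item \textbf{Palette.} There are two \emph{truth agents} $\tau_0,\tau_1$ and $K$
\emph{color agents} $c_1,\dots,c_K$, without outgoing arcs. We add an $\Apart$
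gadget for every pair of them.
\item \textbf{Bits.} Column $j\in\{1,\dots,m\}$ has one \emph{bit agent} for each
register, representing its content before step $j$. If step $j$ overwrites a
register, there is one more bit agent for the new content. Every bit agent
follows $\{\tau_0,\tau_1\}$.
\item \textbf{Trees.} To \emph{install} a decision tree, we identify each leaf
with the corresponding color agent and create an agent for each inner node. Let
the node $v$ query the bit agent $x$, and let $y_0,y_1$ be its children for the
answers $0,1$. Then $v$ follows $\{y_0,y_1\}$, and we add
$\Meet(\{x,\tau_1,v,y_0\})$ and $\Meet(\{x,\tau_0,v,y_1\})$. In each column and
for each block we install the trees of all pieces twice. The \emph{incoming}
copies read the contents before the step, and the \emph{outgoing} copies read the
contents after it.
\item \textbf{Clauses.} If step $j$ checks a clause, we install in column $j$ a
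tree of depth at most three that outputs color $1$ if the clause holds and color
$2$ otherwise. For its root $v$ we add $\Meet(\{v,c_1\})$.
\item \textbf{Hubs.} For each $j<m$ and each block there is a \emph{hub} $h$,
with the gadget $\Meet(\{h,\tau_0\})$. For each piece of that block, of mass $a$,
the hub has weight $a$ to the root of its outgoing copy in column $j$, and weight
$-a$ to the root of its incoming copy in column $j+1$.
\end{enumerate}

Suppose that there is a Nash stable partition. The palette agents lie in distinct
coalitions, and each bit agent is with $\tau_0$ or $\tau_1$, which defines her
bit. By induction from the leaves, every tree node is with a color agent. If the
node $v$ queries $x$ and $x$ is with $\tau_0$, then the only two members of
$\{x,\tau_1,v,y_0\}$ that can be together are $v$ and $y_0$. The case of $\tau_1$
is symmetric. So every root has the color that its tree computes, and in
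particular every checked clause holds.

A hub is with $\tau_0$, where she has utility $0$. Hence she values every
coalition at most $0$. Her weights sum to $0$, so she values every coalition at
exactly $0$. This says that the outgoing loads of her block in column $j$ equal
its incoming loads in column $j+1$. The loads determine the bits, so the columns
describe a run of the program, and $\phi$ is satisfiable.

Conversely, take a successful run. Place each bit agent with the corresponding
truth agent, each tree node with the color that its subtree computes, and each
hub with $\tau_0$. The condition of every gadget holds, and we place the gadget
agents as described above. Every hub values all coalitions at $0$, so the
partition is Nash stable. It is also connected. Bit agents and tree nodes are
linked to a palette agent by a path of followers inside their coalition. Each
gadget agent $f$ is with one of her neighbors, and each hub is linked to $\tau_0$
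through the agent $f$ of her gadget. The remaining coalitions have the form
$\{g\}$ or $\{g,g'\}$.

Next we build a path decomposition. Put the palette in all bags, and use one bag
for each $\Apart$ gadget. Then process the columns in order. Throughout column
$j$ keep the at most $2K$ hubs adjacent to it, and the at most three bit agents
that step $j$ checks or creates. Go through the chunks of all blocks one at a
time, keeping the at most $K$ bit agents of the current chunk. For each tree that
reads this chunk, use one bag containing the tree and its gadgets, which have
$O(K)$ agents. Use further bags for the clause tree and for the gadgets of the
hubs. The width is $O(K)$.

It remains to reduce the degrees. Hubs have degree at most $2D+1\le\Delta$. All
other agents have degree at most $6$, except that palette and bit agents may have
many incoming arcs. Repeat bags so that each such arc has its own bag containing
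both of its ends. Let $x$ be a palette or bit agent, with incoming arcs
$\alpha_1,\dots,\alpha_s$ in the order of their bags. Add agents $x_1,\dots,x_s$,
where $x_1$ follows $\{x\}$ and $x_{i+1}$ follows $\{x_i\}$, and redirect
$\alpha_i$ to $x_i$. The new agents are stable exactly when they are all with
$x$. In that case all values and the connectivity of all coalitions are as
before, so both directions of the proof remain valid. Put $x_i$ in the bags from
that of $\alpha_i$ to that of $\alpha_{i+1}$, and put $x_s$ in the bag of
$\alpha_s$. This at most triples the size of each bag, so the width is at most
$t$ for a suitable $C_0$.
\end{proof}

The next corollary applies along any curve in the parameter space. The condition
on $\Delta_k$ only excludes the range in which $2^{O(\kappa)}$ is polynomial in
$\Delta$. As is usual for bounds under $\mathrm{FPT}\ne\mathrm{W}[1]$, we read
$o(k)$ as $k/g(k)$ for some computable, non-decreasing and unbounded $g$.

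\begin{corollary}\label{cor:fpt}
Let $(t_k,\Delta_k,W_k)_{k\ge1}$ be triples, computable in time $2^{o(k)}$, with
$t_k,\Delta_k\ge C$, $\kappa(t_k,\Delta_k,W_k)=\Theta(k)$ and
$\log\Delta_k=o(k)$. Unless $\mathrm{FPT}=\mathrm{W}[1]$, no algorithm decides
\CNS{} in time $2^{o(k)}|G|^{O(1)}$, given $k$ and a game $G$ of pathwidth at
most $t_k$, degree at most $\Delta_k$ and absolute weights at most $W_k$.
\end{corollary}

\begin{proof}
Reduce $r$-\textsc{Clique} on $h$ vertices to a formula of pathwidth
$p=O(r\log h)$, and apply Theorem~\ref{thm:red} with a suitable
$k=\Theta(r\log h)$. Such an algorithm would solve $r$-\textsc{Clique} in time
$2^{k/g(k)}h^{O(1)}$, for some $g$ as above. If $g(k)\ge r$, this is polynomial
in $h$. Otherwise $k$, and hence $h$, is bounded by a computable function of $r$.
\end{proof}

\begin{corollary}\label{cor:xp}
Assume the pw-ETH. There is $c>0$ such that, for every sufficiently large fixed
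$t$, \CNS{} cannot be decided in time $O(n^{ct^2})$ on games of pathwidth at most
$t$ with arc weights $\pm1$.
\end{corollary}

\begin{proof}
Given $\phi$ of pathwidth $p$, set $W=1$ and
$\Delta=t\cdot2^{\lceil Cp/t^2\rceil}$. Then
$\kappa\ge t^2\log(\Delta/t)\ge Cp$. Theorem~\ref{thm:red} builds the game in
time $(|\phi|\Delta)^a$ for an absolute constant $a$. For fixed $t$, the assumed
algorithm would then decide $\phi$ in time
$(2^{aCp/t^2}+2^{acCp})|\phi|^{O(1)}$. This contradicts the pw-ETH when $t$ is
large and $c$ is small.
\end{proof}

By item 3 of Theorem~\ref{thm:red}, both corollaries also hold when coalitions
need not be connected. We end this section with a converse.

\begin{proposition}\label{prop:converse}
If the pw-ETH fails, then for every $\varepsilon>0$, \CNS{} can be decided in
time $2^{\varepsilon\kappa(t,\Delta,W)}|G|^{O(1)}$, given a path decomposition of
width $t\ge2$.
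\end{proposition}

\begin{proof}
On a path decomposition, a nondeterministic machine can follow a single signature
of Theorem~\ref{thm:alg}. It does so in polynomial time and in space
$s=O(\kappa+\log|G|)$, as follows. If the minimum in \eqref{eq:kappa} is
$\Delta\log t$, it stores each profile as a labeling of neighbors, and compares
sums of input weights in logarithmic space. Otherwise it stores the non-zero
entries of each profile, and the gaps between their positions, in a
self-delimiting binary code. By concavity of the logarithm this takes
$O(\mu\log(2MW/\mu))$ bits per profile.

Write the computation as a tableau with one configuration per row, with the
position of the input head in binary. Each clause involves two consecutive rows,
and the clauses that fetch input symbols can be split into chains. This gives a
3-CNF formula of polynomial size and pathwidth $O(s)$. If the pw-ETH fails, it
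can be decided in time $2^{\delta s}|G|^{O(1)}$ for every $\delta>0$.
\end{proof}

\section{Parameterization by the Number of Agents}\label{sec:n}

We now drop all restrictions on the graph. We first observe that stability would
be single-exponential if the utilities were known in advance. Our reductions must
therefore hide about $n\log n$ bits in the utilities. They share one encoding,
which we describe before treating the core, single-agent deviations and
envy-freeness.

\subsection{Approximate Stability}

\begin{proposition}\label{prop:approx}
Let $\varepsilon>0$ and $s_v=\sum_u|w(v,u)|$. In time
$(3\lceil1/\varepsilon\rceil)^n|G|^{O(1)}$ we can either report that no Nash
stable partition exists, or find a partition in which no agent $v$ gains more
than $\varepsilon s_v$ by moving. The same holds for the core, where we find a
partition such that no non-empty set offers each of its members $v$ a gain above
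$\varepsilon s_v$.
\end{proposition}

\begin{proof}
For each $v$, guess $\ell_v\ge0$ such that her utility in a stable partition lies
in $[\ell_v,\ell_v+\varepsilon s_v]$. There are $\lceil1/\varepsilon\rceil$
choices per agent. For Nash stability, call $S$ admissible if $w(v,S)\ge\ell_v$
for all $v\in S$ and $w(v,S)\le\ell_v+\varepsilon s_v$ for all $v\notin S$. For
the core, use only the first condition, and discard the guess if some non-empty
$S$ has $w(v,S)>\ell_v+\varepsilon s_v$ for all $v\in S$. In both cases a correct
guess allows a partition into admissible sets, and every such partition is a
valid output. Dynamic programming over subsets finds one in $3^n$ steps.
\end{proof}

\subsection{Storing Many Bits in One Agent}\label{sec:packets}

For a large integer $N$ we fix
\[
b=\lfloor(\log N)/10\rfloor,\qquad K=8^b\le N^{0.3},\qquad
Q=\lceil N/(bK)\rceil,
\]
so that $QK=O(N/\log N)$. Consider $Q$ \emph{groups} of $K$ \emph{items} each. A
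\emph{distribution} of these items is a partition into \emph{bins}
$S_1,\dots,S_K$ in which every bin has exactly one item of every group. For a
function $w$ on items we write $w(S)$ for its sum over $S$.

Distributions encode assignments to $QK$ \emph{packets}. The packets are indexed
by pairs $(g,i)$ of a group and a bin, and take values in an alphabet of size at
most $K$. A \emph{stock} specifies a multiset of $K$ values for each group, and
we label the items of the group with these values. A distribution then gives the
packet $(g,i)$ the label of the item of group $g$ in $S_i$. We use three facts.
\begin{enumerate}
\item Every assignment to the packets comes from some stock and some
distribution.
\item There are at most $\binom{2K-1}{K}^Q\le4^{QK}=2^{O(N/\log N)}$ stocks, so
we can try them all.
\item Fix a stock and a bin $i$. Any sum over $g$ of a function of the packet
$(g,i)$ equals $w(S_i)$, where $w$ applies the function for group $g$ to the
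label of each item of that group.
\end{enumerate}

\subsection{Core Stability}

\begin{theorem}\label{thm:core}
Given a \textsc{Subset Sum} instance with $N$ numbers of $N$ bits, we can output
in time $2^{O(N/\log N)}$ a list of symmetric ASHGs, each with $O(N/\log N)$
agents and weights of $O(\sqrt N)$ bits. The instance has a solution if and only
if some game in the list has a core stable partition.

Hence, under the Subset Sum hypothesis, there is $c>0$ such that the existence of
a core stable partition in a symmetric ASHG cannot be decided in time
$n^{cn}|G|^{O(1)}$.
\end{theorem}

We first describe gadgets that constrain core stable partitions. Some symmetric
ASHGs have no core stable partition \cite{AzizBS13}. Fix such a game $\Gamma$
with as few agents as possible, and fix an agent $f$ in it. Then $\Gamma-f$ has a
core stable partition. For every such partition $\rho$, the partition
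$\rho\cup\{\{f\}\}$ of $\Gamma$ has blocking sets, and all of them contain $f$.
Let $\theta(\rho)>0$ be the largest value that one of them has for $f$. Choose
$\rho^*$ minimizing $\theta(\rho)$, and put $\theta=\theta(\rho^*)$. By scaling
$\Gamma$ we can give $\theta$ any positive rational value.

A \emph{guard} is a new copy of $\Gamma$ attached to some other agents, its
\emph{targets}. Agents of guards are never targets. There are two types.
\begin{itemize}
\item In $\Join(z,z')$, agent $f$ has edges of weight $\theta/2$ to $z$ and $z'$.
Its \emph{condition} is that $z$ and $z'$ share a coalition.
\item In $\Avoid(z,Z)$, agent $f$ has an edge of weight $\theta$ to $z$ and edges
of weight $-\theta$ to the members of $Z$. Its condition is that the coalition of
$z$ is disjoint from $Z$.
\end{itemize}
In both types, every agent of $\Gamma-f$ has a negative edge to every target,
whose absolute weight exceeds the total absolute weight of $\Gamma$.

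\begin{lemma}\label{lem:guard}
\emph{(a)} Every core stable partition satisfies the condition of every guard.

\emph{(b)} Suppose that a partition satisfies the condition of a guard, puts $f$
with $z$, and has the classes of $\rho^*$ as coalitions. Then no blocking set
contains an agent of this guard.
\end{lemma}

\begin{proof}
(a) Suppose that a core stable partition violates the condition. No agent of
$\Gamma-f$ is with a target, as her utility would be negative. If $f$ is not with
a target either, the induced partition of $\Gamma$ gives its agents the same
utilities. It has a blocking set, which also blocks in the whole game. Otherwise
$f$ is with no other agent of $\Gamma$, and her utility is at most $\theta/2$.
The induced partition $\rho$ of $\Gamma-f$ preserves utilities, so it is core
stable. The set that defines $\theta(\rho)\ge\theta$ then blocks in the whole
game. Both cases are contradictions.

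(b) Agent $f$ has utility $\theta$, which is the most she can get from targets.
So a blocking set $Y$ that meets the guard contains an agent of $\Gamma-f$, and
therefore contains no target. Hence $Y\cap\Gamma$ has the same value as $Y$ for
each of its members. If $f\notin Y$, it blocks $\rho^*$. If $f\in Y$, it blocks
$\rho^*\cup\{\{f\}\}$ and has value above $\theta$ for $f$. Both are impossible.
\end{proof}

The idea of the reduction is as follows. The partition encodes the chosen subset,
and the utility of an agent records a long partial sum over her bin. A blocking
set adds up these partial sums. It needs auxiliary agents to do so, but the same
auxiliary agents can serve for all the sums that have to be checked.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $J=\lceil\sqrt N\rceil$. Write the numbers in base $2^J$, with $J$ digits
each, and try all possible carries in their addition. There are at most
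$(N+1)^J$ choices. Each gives $J$ equations $\sum_ks_k\xi_k=A$ in the same $N$
Boolean unknowns $\xi_k$, with integer coefficients $0\le s_k<2^J$. The instance
has a solution if and only if one of these systems has one. We discard a system
if one of its equations has $A<0$ or $A>\sum_ks_k$. We replace each equation by
the two inequalities $\sum_ks_k\xi_k\ge A$ and
$\sum_ks_k(1-\xi_k)\ge\sum_ks_k-A$.

Store $b$ unknowns in each packet, and try all stocks. We are left with the task
of finding a distribution that satisfies $2J$ inequalities
\begin{equation}\label{eq:ineq}
\sum_{i=1}^Kw_{e,i}(S_i)\ge A_e\qquad(e=1,\dots,2J),
\end{equation}
where the $w_{e,i}$ are non-negative integer weights on items. Choose
$\lambda=O(\sqrt N)$ so that $H=2^\lambda$ exceeds every $A_e$, and exceeds the
sum of $w_{e,i}(u)$ over all $e$, $i$ and items $u$. Let
$\varepsilon=1/(K+\lambda+2)$ and $\theta=2H$. The game contains the items and
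the following agents.
\begin{enumerate}
\item \textbf{Anchors.} There is an agent $a_i$ for each bin.
\item \textbf{Players.} For each $e$ and $i$ there is an agent $x_{e,i}$, with an
edge of weight $w_{e,i}(u)$ to each item $u$.
\item \textbf{Bankers.} For each $e$ there is an agent $z_e$, with edges of weight
$H+\varepsilon$ to $x_{e,1},\dots,x_{e,K}$. She has a pendant neighbor, joined to
her by an edge of weight $KH-A_e+1$. Any two bankers are joined by an edge of
weight $-2KH$.
\item \textbf{Tokens.} For each $i$ and $0\le r<\lambda$ there is an agent
$y_{i,r}$. For every $e$, she has an edge of weight $2^r+\varepsilon$ to
$x_{e,i}$ and an edge of weight $-2^r$ to $z_e$. (Agents of this kind are used in
\cite{HanakaKL24} to show that verifying core stability is hard.)
\item \textbf{Guards.} We add $\Join(x_{e,i},a_i)$ for each player. For each item
$u$ we add $\Avoid(u,Z)$, where $Z$ is the rest of its group. For each anchor we
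add $\Avoid(a_i,Z)$, where $Z$ consists of the other anchors, the bankers and the
tokens.
\end{enumerate}
The number of agents is $O(QK+JK+K\lambda)=O(N/\log N)$. After scaling to
integers, the weights have $O(\sqrt N)$ bits.

Suppose that a distribution satisfies \eqref{eq:ineq}. For each $i$, form a
coalition from $S_i$, $a_i$ and all players $x_{e,i}$. Put each banker with her
pendant neighbor, and leave the tokens alone. The conditions of all guards hold,
and we place the guards as in Lemma~\ref{lem:guard}(b). All utilities are
non-negative. An item has utility at least $2H$, the player $x_{e,i}$ has
$H+w_{e,i}(S_i)$, and the banker $z_e$ has $KH-A_e+1$.

Assume that $Y$ is a blocking set. It contains no agent of a guard. It contains
no anchor, since all neighbors of anchors belong to guards. It contains no
pendant agent, since these already have their largest possible utility. It
contains no item, since the players offer an item less than $H$ in total. So $Y$
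consists of players, bankers and tokens.

A token in $Y$ needs a player in $Y$. A player in $Y$ needs her own banker,
because the tokens offer her less than $H$. A banker in $Y$ needs all of her $K$
players, because $(K-1)(H+\varepsilon)<KH-A_e+1$. Two bankers cannot both be in
$Y$, because its value for them would be negative. Thus $Y$ consists of one
banker $z_e$, her $K$ players, and some tokens. Let $\sigma_i$ be the sum of
$2^r$ over the tokens $y_{i,r}\in Y$. The value of $Y$ for $x_{e,i}$ is less than
$H+\sigma_i+1$, so $\sigma_i\ge w_{e,i}(S_i)$ by integrality. By
\eqref{eq:ineq}, the value of $Y$ for $z_e$ is then
\[
KH+K\varepsilon-\sum_i\sigma_i<KH-A_e+1,
\]
a contradiction. So the partition is core stable.

Conversely, take a core stable partition. By Lemma~\ref{lem:guard}(a), the anchors
lie in distinct coalitions. The coalition of $a_i$ contains all players
$x_{e,i}$, no banker, no token, and at most one item of each group. Extend the
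item sets of these $K$ coalitions arbitrarily to a distribution
$S_1,\dots,S_K$. Since the $w_{e,i}$ are non-negative, $x_{e,i}$ has utility at
most $H+w_{e,i}(S_i)$. Bankers and tokens are not with any player. So $z_e$ has
utility at most $KH-A_e+1$, and tokens have utility at most $0$.

Suppose that inequality $e$ fails. Put $\sigma_i=w_{e,i}(S_i)<2^\lambda$, so that
$\sum_i\sigma_i\le A_e-1$. Let $Y$ consist of $z_e$, her $K$ players, and the
tokens $y_{i,r}$ such that bit $r$ of $\sigma_i$ is $1$. The value of $Y$ is
$\varepsilon$ for each of these tokens, at least $H+\sigma_i+\varepsilon$ for
$x_{e,i}$, and at least $KH-A_e+1+K\varepsilon$ for $z_e$. So $Y$ blocks, a
contradiction. Hence the distribution satisfies \eqref{eq:ineq}.

Finally, $n=O(N/\log N)$ gives $n^{cn}=2^{O(cN)}$, which proves the last claim.
\end{proof}

\subsection{Nash and Individual Stability}

A single deviating agent compares only two coalitions, so she cannot add up $K$
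partial sums. We therefore start from a problem whose constraints involve two
bins each. In \textsc{Bin Balancing} there are $Q$ \emph{left} groups, to be
distributed into bins $S_1,\dots,S_K$, and $Q$ \emph{right} groups, to be
distributed into bins $T_1,\dots,T_K$. We are given $R$ equations of the form
$w(S_i)=w(T_j)$, each with its own $i$, $j$ and its own function $w$ from items
to $\{0,1\}$. We ask whether some pair of distributions satisfies all of them.

To keep $R$ small we use the following detecting matrices, due to Chang and
Weldon \cite{ChangW79}.

\begin{lemma}\label{lem:detect}
For each $b\ge0$ there is an explicit matrix $P_b$ over $\{-1,0,1\}$, with $2^b$
rows and $L=2^{b-1}(b+2)$ columns, such that $x\mapsto P_bx$ is injective on
$\{0,1\}^L$.
\end{lemma}

\begin{proof}
Let $P_0=(1)$ and
$P_{b+1}=\left(\begin{smallmatrix}P_b&P_b&I\\P_b&-P_b&0\end{smallmatrix}\right)$.
The two halves of $P_{b+1}(x,y,z)$ add up to $2P_bx+z$. This reveals $z$ by
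parity, then $P_bx$, and then $P_by$. The claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:balance}
Given a 3-CNF formula with $N$ clauses, we can output in time $2^{O(N/\log N)}$ a
list of \textsc{Bin Balancing} instances with $QK+K^2+R=O(N/\log N)$. The formula
is satisfiable if and only if some instance in the list has a solution.
\end{lemma}

\begin{proof}
By the standard linear-size reduction, we may assume that every clause has
exactly three literals, possibly repeated, and that every variable occurs at most
$d$ times for a constant $d\ge3$. We increase $N$ by a constant factor so that it
bounds the numbers of both variables and clauses.

Each left packet stores the values of $b$ variables. Each right packet stores,
for each of $b$ clauses, a triple in $\{0,1\}^3\setminus\{000\}$ of claimed truth
values for its literals. Both alphabets have size at most $K$. For each
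occurrence of a literal, draw a \emph{wire} between the packet of its variable
and the packet of its clause. Each end of the wire carries a bit, namely the
truth value of the literal according to that packet. The formula is satisfiable
if and only if the packets can be assigned so that the two ends of every wire
agree.

Fix $i$ and $j$. The wires between left packets of bin $i$ and right packets of
bin $j$ form a bipartite multigraph of maximum degree at most $db$. Split it into
$db$ matchings, and cut each matching into \emph{batches} of $L$ wires and at
most one shorter batch. Over all $i,j$ there are at most $3N/L+dbK^2$ batches.

Let $x$ and $y$ be the vectors of left and right bits of a batch, padded with
zeros to length $L$. By Lemma~\ref{lem:detect}, $x=y$ is equivalent to the $2^b$
equations $P_bx=P_by$. In each equation, replace the terms $-x_k$ and $-y_k$ by
$1-x_k$ and $1-y_k$. This adds the same constant to both sides. Since a batch is
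a matching, each packet now contributes at most one term, with values in
$\{0,1\}$. For each pair of stocks, the equation thus takes the form
$w(S_i)=w(T_j)$ with $w$ as required. The number of equations is
\[
R\le2^b\Bigl(\frac{3N}{L}+dbK^2\Bigr)=\frac{6N}{b+2}+db\,2^{7b}=O(N/\log N).
\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:nash}
Given a 3-CNF formula with $N$ clauses, we can output in time $2^{O(N/\log N)}$ a
list of ASHGs with $O(N/\log N)$ agents and weights in $\{-1,0,1\}$, such that
the formula is satisfiable if and only if one of them has a Nash stable
partition. The same holds for individual stability, with weights in
$\{-4,\dots,2\}$.

Hence, for $0\le\gamma<1$, an algorithm for either problem with running time
$2^{O(n\log^\gamma n)}$ would solve 3-SAT in time $2^{O(N/\log^{1-\gamma}N)}$.
\end{theorem}

\begin{proof}
We convert each instance of Lemma~\ref{lem:balance} into a game. The
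\emph{passive} agents are the items together with $Q$ \emph{anchors} for each of
the $2K$ bins. One anchor of each bin is its \emph{head}.

A \emph{test} consists of weights in $\{-1,0,1\}$ on the passive agents and a
passive agent $r$, its \emph{rival}. A partition of the passive agents
\emph{passes} the test if the class of $r$ has weight at most $0$, or at most the
weight of some other class. We use the following tests, in which unspecified
weights are $0$.
\begin{enumerate}
\item For a head $a$ and another anchor $a'$ of its bin, give $a$ weight $1$ and
$a'$ weight $-1$, with rival $a$. This passes exactly when $a$ and $a'$ are
together.
\item For two heads, give both weight $1$, with either one as the rival. This
passes exactly when they are apart.
\item For a head $a$ and a group on its side, give $a$ weight $1$ and the items of
the group weight $-1$, with rival $a$. This passes exactly when $a$ is with an
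item of the group.
\item For an equation $w(S_i)=w(T_j)$, use the weights $w$ on items and weight $1$
on all anchors of the two bins. Create two tests with these weights, whose rivals
are the two heads.
\end{enumerate}
The tests of the first three kinds all pass exactly when the classes are the bins
of a pair of distributions, each together with its anchors. In that case, in a
test of the fourth kind, the two named bins have weights $Q+w(S_i)$ and
$Q+w(T_j)$, and every other class has weight at most $Q$. So both tests of an
equation pass exactly when the equation holds. Hence the instance has a solution
if and only if some partition passes all tests. There are $O(QK+K^2+R)$ tests and
passive agents.

\emph{Nash stability.} For each test, add an agent $v$ whose arcs are the weights
of the test, and give its rival $r$ an arc of weight $-1$ to $v$. There are no
other arcs. In a Nash stable partition $v$ is not with $r$, since $r$ has no
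positive arcs. As $v$ does not want to join $r$, the induced partition of the
passive agents passes the test. Conversely, take a partition that passes all
tests. Add each $v$ to a class of largest value among those not containing her
rival, or leave her alone if none of them has positive value. Then $v$ is stable.
Every passive agent has utility $0$, which is her maximum.

\emph{Individual stability.} Replace the arc from $r$ to $v$ by five new agents
$f_0,\dots,f_4$, with indices modulo $5$. They form the cyclic example of
\cite{BogomolnaiaJ02}, with
\[
w(f_k,f_{k+1})=2,\qquad w(f_k,f_{k-1})=1,\qquad w(f_k,f_{k\pm2})=-4.
\]
In addition, $w(f_0,v)=2$ and $w(f_0,r)=-4$, and each of $f_1,\dots,f_4$ has
weight $-4$ to both $v$ and $r$.

If some partition passes all tests, place each $v$ as before, put $f_0$ with $v$,
and form the coalitions $\{f_1,f_2\}$ and $\{f_3,f_4\}$. Each $f_k$ has positive
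utility and values every other coalition at most $0$. So the partition is Nash
stable, and hence individually stable.

Conversely, take an individually stable partition and fix a test. Utilities are
non-negative, so none of $f_1,\dots,f_4$ is with $v$ or $r$. For the same reason,
each coalition contains at most two of the five agents, and any such two are
consecutive. Suppose that $v$ is with $r$. Then $f_0$ is not with them, as she
would have utility $-2$. Since five is odd, some $f_k$ shares her coalition with
none of the other four. Agent $f_{k-1}$ has utility at most $1$, would get $2$ by
joining $f_k$, and nobody in that coalition objects. This is a contradiction, so
$v$ is not with $r$. The only agents who object to $v$ are $f_1,\dots,f_4$, and
they are not with $r$. So $v$ is allowed to join $r$. As she does not want to,
the test is passed.
\end{proof}

\subsection{Envy-Free Allocations}

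In fair division, each agent assigns a non-negative value to each of $m$
indivisible goods, and values a bundle additively. An allocation gives every good
to some agent. It is \emph{envy-free} if nobody values the bundle of another
agent above her own. Here each bundle has only one owner who makes comparisons, so
we check the equations through additional agents with small bundles.

\begin{theorem}\label{thm:ef}
Given a 3-CNF formula with $N$ clauses, we can output in time $2^{O(N/\log N)}$ a
list of fair division instances, each with $m=O(N/\log N)$ goods, at most $m$
agents and integer values $O(m^2)$. The formula is satisfiable if and only if one
of them has an envy-free allocation.
\end{theorem}

\begin{proof}
Take an instance of Lemma~\ref{lem:balance}. Try every multiset of $R$ numbers
from $\{0,\dots,Q\}$; there are at most $2^{R+Q}$. For each member $c$ of the
multiset create two \emph{coins}, with face values $c$ and $Q-c$. The goods are
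the items, the coins, and one \emph{badge} for each agent. Let $H=2QK+RQ+2$, so
that $H-1$ exceeds the number of items plus the total face value. The agents are
as follows, and unspecified values are $0$.
\begin{enumerate}
\item Each bin has an \emph{owner}, who values her own badge at $1$.
\item Each equation $w(S_i)=w(T_j)$ has two \emph{auditors}. Each values her own
badge and the badges of the owners of $S_i$ and $T_j$ at $H$, and values coins at
face value. The first values an item $u$ at $w(u)$, and the second at $1-w(u)$.
\item Each group has $K+1$ \emph{inspectors}. They value the items of the group
at $1$, the badges of the owners on the side of the group at $H-1$, and all other
badges at $H$.
\end{enumerate}

Given a solution, use the multiset of the numbers $w(S_i)$ over all equations.
Give everybody her own badge, and give each owner her bin. Give the two auditors
of an equation the coins $w(S_i)$ and $Q-w(S_i)$, respectively. An auditor then
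values her own bundle and those of her two owners equally, and all other bundles
below $H$. An inspector values every bundle at $H$. So nobody is envious.

Conversely, take an envy-free allocation. Each owner has her own badge. Then so
does each auditor, as otherwise her bundle is worth less than $H$ to her. Each
inspector needs some badge, so the remaining badges go to the inspectors, one
each. Among the $K+1$ inspectors of a group, one has no item of that group, and
values her bundle at exactly $H$. Since she envies nobody, the items of the group
go only to the owners on its side, at most one each. So the owners hold a pair of
distributions, and the auditors hold no items.

For an equation $w(S_i)=w(T_j)$, the first auditor must hold coins worth at least
$\max\{w(S_i),w(T_j)\}$. The second must hold coins worth at least
$Q-\min\{w(S_i),w(T_j)\}$. Together they hold at least $Q+|w(S_i)-w(T_j)|$. The
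total face value is $RQ$, so all $R$ equations hold.
\end{proof}

\section{Conclusions and Open Problems}

We have determined, up to constant factors in the exponent, the complexity of
\CNS{} in terms of treewidth, degree and weight, and that of core stability in
terms of the number of agents. Neither result depends on the ETH.

The main gap that we leave concerns Nash stability with $n$ agents, together with
individual stability and envy-freeness. Our results give evidence against time
$2^{O(n)}$, but once the ETH is abandoned they do not exclude time $n^{o(n)}$. An
algorithm of that kind for Nash stability would separate it from the core, under
the Subset Sum hypothesis. It would also be interesting to know whether
Theorem~\ref{thm:core} holds with polynomially bounded weights, or for the strict
core. Finally, Theorem~\ref{thm:red} also applies when coalitions may be
disconnected, but Theorem~\ref{thm:alg} does not. The exact dependence on $W$ in
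that case remains to be found.

\end{document}
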